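\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Width, Shift and Shape of the Single Hole Photoemission Line\\
in Insulating Copper Oxides at Low Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the photoemission line of one hole in the two-dimensional $t-t'-t''-J$ model at low temperature. The small parameter is $T/J$, and no expansion in $t/J$ or $1/S$ is made. We assume that at $T=0$ there is N\'eel order and a stable quasiparticle. The self-energy of the Green's function with fixed spin is obtained in closed form to two loops, and the magnetic correlation length cancels from it. At the band minimum the full width is $(\pi T^3/48\rho_s^2)(1+g^4/4c^4)$, where $\rho_s$ is the spin stiffness, $c$ the spin-wave velocity and $g$ the coupling of the hole to a twist of the N\'eel vector. The peak moves down as $T^3\ln(J/T)$, with a coefficient that stands in a universal ratio to the width. At $(\pi,0)$ both coefficients are independent of all hopping integrals, and both are missed by the self-consistent Born approximation. We give the width and shift at general momentum and the complete leading line shape: a Lorentzian core joined to $1/|\epsilon|$ wings.
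\end{abstract}
\maketitle

\section{Introduction}

Angle resolved photoemission (ARPES) on Sr$_2$CuO$_2$Cl$_2$~\cite{Wells} measures the spectrum of one hole in a square lattice antiferromagnet, at a temperature where there is no long range order. At zero temperature the self-consistent Born approximation (SCBA)~\cite{Kane} and quantum Monte Carlo simulations~\cite{QMC} find a quasiparticle pole. To compare with experiment one needs to know what thermal spin-waves do to this pole.

The SCBA was extended to nonzero temperature by Igarashi and Fulde~\cite{IF} and by van den Brink and Sushkov~\cite{BS}. The latter authors related the measured Green's function $G_c$, which has fixed spin, to the one with fixed pseudo-spin. Their relation contains an infrared logarithm cut off by the correlation length $\xi$. They subtracted it, and found numerically that the peak broadens and shifts down by an amount independent of momentum. Kar and Manousakis added phonons and vertex corrections~\cite{KM}. The sigma model treatment of the Hubbard model by Borejsza and Dupuis~\cite{BD} gives thermal tails around Hartree--Fock peaks. Recent matrix product state simulations on four-leg cylinders confirm the broadening and the downward shift~\cite{MPS}, but at their lowest temperature, $T=J/4$, the width is limited by the simulation time. To our knowledge the asymptotic laws for the width and shift of a mobile hole have not been determined.

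We derive these laws for the Hamiltonian
\begin{equation}
H=-\sum_{ij\sigma}t_{ij}c^\dagger_{i\sigma}c_{j\sigma}
+J\sum_{\langle ij\rangle}{\bf S}_i\cdot{\bf S}_j .
\label{H}
\end{equation}
Double occupancy is excluded, and $t_{ij}=t,t',t''$ for first, second and third neighbors. The spectrum is $A=-{\rm Im}\,G_c/\pi$, where
\begin{equation}
G_c(\epsilon,{\bf k})=-i\int_0^\infty
\langle c^\dagger_{{\bf k}\sigma}(\tau)c_{{\bf k}\sigma}(0)\rangle
e^{i\epsilon\tau}d\tau
\end{equation}
and the thermal average is taken at half filling.

Our method is the low energy expansion of effective field theory, as used for a nucleon in a pion gas~\cite{LS}. The effective Lagrangian is known~\cite{SS,Brugger,MS}. The new step is the complete two-loop calculation of $G_c$ at nonzero temperature. The results rest on two assumptions about the $T=0$ spectrum, stated in Sec.~II, and on the usual power counting for higher orders. They are not a mathematical proof for the lattice model.

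At the band minimum $(\pi/2,\pi/2)$ we find, as $T\to0$, the full width at half maximum and the shift
\begin{equation}
\Gamma=\frac{\pi T^3}{48\rho_s^2}\left(1+\frac{g^4}{4c^4}\right),\qquad
\delta E=-\frac{6\zeta(3)}{\pi^3}\,\Gamma\ln\frac JT+O(T^3).
\label{main}
\end{equation}
Here $\rho_s$, $c$ and $g$ are exact zero temperature parameters. The first term in the bracket is absent from the linear hole--spin-wave Hamiltonian of Refs.~\cite{BS,KM}, however accurately that Hamiltonian is solved. The results for general momentum are Eqs.~(\ref{Gamma}) and (\ref{shift}), and the line shape is Eq.~(\ref{shape}).

\section{Hole coupled to long spin-waves}

We make the following assumptions.

(i) The half filled ground state has N\'eel order. Its long wavelength dynamics is then that of the $O(3)$ sigma model for a unit vector ${\bf n}$, and $\xi\propto\exp(2\pi\rho_s/T)$~\cite{CHN}.

(ii) At $T=0$, in a neighborhood of the chosen ${\bf k}$, $G_c$ has a pole at $E_{\bf k}$ with residue $Z>0$ and velocity ${\bf v}=\nabla E_{\bf k}$, $|{\bf v}|<c$. For some $\Delta>0$, all one-hole states with these momenta and with energy below $E_{\bf k}+\Delta$ consist of this quasiparticle doublet and long spin-waves.

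Assumption (ii) is supported at the band minimum by Ref.~\cite{QMC}. It makes real processes involving other states exponentially rare at low $T$. From now on we set $c=1$ and measure $\epsilon$ from $E_{\bf k}$.

\subsection{Fixed spin and fixed pseudo-spin}

Since $Z>0$ for both spin projections, we can take as the quasiparticle field $\chi$ the slowly varying part of the physical hole operator near ${\bf k}$, divided by $\sqrt Z$. It is an ordinary spinor. A translation by one site multiplies $\chi$ by a phase and reverses ${\bf n}$, so the Lagrangian is even in ${\bf n}$.

With at most one derivative, the rotation invariant bilinears are $\chi^\dagger\chi$, $i\chi^\dagger\partial_\mu\chi$, the same two with $\bm\sigma\cdot{\bf n}$ inserted, $\chi^\dagger\bm\sigma\chi\cdot\partial_\mu{\bf n}$, and $\chi^\dagger\bm\sigma\chi\cdot({\bf n}\times\partial_\mu{\bf n})$. Keeping the even ones, we obtain
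\begin{equation}
{\cal L}=\frac{\rho_s}{2}\left[(\partial_\tau{\bf n})^2-(\nabla{\bf n})^2\right]
+\chi^\dagger\left(i\,u\cdot\partial-\bm\sigma\cdot{\bf B}\right)\chi,
\qquad {\bf B}=\tfrac12\,{\bf n}\times(\lambda\cdot\partial){\bf n}.
\label{L}
\end{equation}
Here $u=(1,{\bf v})$, $\lambda=(\lambda_0,\bm\lambda)$ is real, and $\lambda\cdot\partial=\lambda_0\partial_\tau+\bm\lambda\cdot\nabla$. The measured Green's function is
\begin{equation}
G_c=\frac{Z}{\epsilon-\Sigma(\epsilon)},
\end{equation}
where $\Sigma$ is the self-energy of $\chi$. Derivative terms in the relation between $c$ and $\chi$ add a real background and, for $|\epsilon|\lesssim T$, relative corrections of order $T/J$.

To pass to fixed pseudo-spin, write $\chi=U\psi$ with $U\sigma_3U^\dagger=\bm\sigma\cdot{\bf n}$. Decompose $-iU^\dagger\partial_\mu U={\cal A}_\mu\sigma_3+{\cal V}_\mu$, with ${\cal V}_\mu$ off-diagonal. Then $\bm\sigma\cdot({\bf n}\times\partial_\mu{\bf n})=-2U{\cal V}_\mu U^\dagger$, and the hole part of (\ref{L}) becomes
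\begin{equation}
\psi^\dagger\left(i\,u\cdot\partial-u^\mu{\cal A}_\mu\sigma_3-g^\mu{\cal V}_\mu\right)\psi,
\qquad (g_0,{\bf g})=u-\lambda .
\label{Lpsi}
\end{equation}
This is the form used in Refs.~\cite{Brugger,MS}. The ${\cal A}$ term is the Berry phase of the hole. It starts with two spin-waves, and its coefficient is fixed by symmetry. The ${\cal V}$ term is the Shraiman--Siggia coupling~\cite{SS}. A uniform twist of ${\bf n}$ with wave vector ${\bf K}$ splits the doublet by $|{\bf g}\cdot{\bf K}|$, and a transverse Zeeman field $h$ splits it by $|g_0h|$. So $g_0$ and ${\bf g}$ are properties of the $T=0$ spectrum. We write $g=|{\bf g}|$.

The hole operator near ${\bf k+Q}$, ${\bf Q}=(\pi,\pi)$, is proportional to $(\bm\sigma\cdot{\bf n})\chi$. We have $(\bm\sigma\cdot{\bf n})\partial_\mu(\bm\sigma\cdot{\bf n})=i\bm\sigma\cdot({\bf n}\times\partial_\mu{\bf n})$, and $\bm\sigma\cdot{\bf n}$ anticommutes with $\bm\sigma\cdot{\bf B}$. This field therefore obeys (\ref{L}) with $\lambda\to2u-\lambda$, that is,
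\begin{equation}
(g_0,{\bf g})_{\bf k+Q}=-(g_0,{\bf g})_{\bf k}.
\label{kQ}
\end{equation}
On the magnetic zone boundary $k_x+k_y=\pi$, the mirror $(k_x,k_y)\to(-k_y,-k_x)$ takes ${\bf k}$ to ${\bf k-Q}$. Hence $g_0=0$ there, ${\bf g}$ is normal to the boundary, and ${\bf v}$ is parallel to it. At $(\pi/2,\pi/2)$ the mirror $k_x\leftrightarrow k_y$ gives also ${\bf v}=0$. At $(\pi,0)$ two perpendicular boundaries meet, so ${\bf v}={\bf g}=0$.

\subsection{Finite temperature expansion}

The function $G_c$ is a scalar under spin rotations. We may therefore expand it about any direction of ${\bf n}$, provided the infrared divergences cancel, as we shall check. Put
\begin{equation}
n_1+in_2=\frac{2w}{1+|w|^2},\qquad n_3=\frac{1-|w|^2}{1+|w|^2}.
\end{equation}
The spin part of (\ref{L}) is then $2\rho_s(|\partial_\tau w|^2-|\nabla w|^2)/(1+|w|^2)^2$, and
\begin{equation}
B_1+iB_2=i\,\frac{\lambda\cdot\partial w+w^2\lambda\cdot\partial\bar w}{(1+|w|^2)^2},\qquad
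B_3=-i\,\frac{\bar w\,\lambda\cdot\partial w-w\,\lambda\cdot\partial\bar w}{(1+|w|^2)^2}.
\label{B}
\end{equation}
We label a spin-wave by a frequency $\omega$ of either sign and a unit vector ${\bf e}$. Its momentum is ${\bf q}=\omega{\bf e}$, and $\omega<0$ describes absorption. The free correlators are
\begin{equation}
\langle w({\bf x},\tau)\bar w(0)\rangle=\langle\bar w({\bf x},\tau)w(0)\rangle
=\int d\mu\,e^{i{\bf q}\cdot{\bf x}-i\omega\tau},
\qquad
\int d\mu\,f=\frac{1}{8\pi\rho_s}\Big\langle\int_{-\infty}^\infty d\omega\,N(\omega)f\Big\rangle .
\end{equation}
Here $N(\omega)=\theta(\omega)+n_B(|\omega|)$ and $n_B(\omega)=1/(e^{\omega/T}-1)$. In the last expression, and for functions of ${\bf e}$ below, the brackets denote an average over all directions that occur. In intermediate steps we omit $|\omega|<\delta\sim1/\xi$, so that
\begin{equation}
D_0\equiv\int d\mu=\frac{T}{4\pi\rho_s}\ln\frac T\delta .
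\end{equation}
This is the logarithm met in Ref.~\cite{BS}. Pure powers of the ultraviolet cutoff are already contained in the $T=0$ parameters. We drop them, as in dimensional regularization, which preserves rotation symmetry.

Define
\begin{equation}
\kappa=1-{\bf v}\cdot{\bf e}>0,\qquad r=\frac{g_0-{\bf g}\cdot{\bf e}}{\kappa},\qquad
p=1-r,\qquad \nu=\kappa\omega,\qquad \ell=p\nu .
\end{equation}
After emission of a spin-wave the hole propagator is $1/(\epsilon-\nu)$. The derivative $\lambda\cdot\partial$ gives $i\ell$ at emission and $-i\ell$ at reabsorption. There are no hole loops, because the thermal state contains no holes. We shall repeatedly use
\begin{equation}
\int d\mu\,\nu f({\bf e})=0\quad\hbox{for any }f .
\label{zero}
\end{equation}
Indeed, the thermal part is odd in $\omega$, and the vacuum part is a pure power of the cutoff.

The standard power counting~\cite{Weinberg} goes as follows. Let all energies be of order $T$. A loop gives $T^3$, a spin-wave line $T^{-2}$, a hole line $T^{-1}$, and a derivative $T$. A self-energy diagram with $L$ loops, $V_h$ hole vertices and $V_s$ pure spin-wave vertices has $V_h-1$ hole lines and $L+V_s$ spin-wave lines. Up to logarithms it is of order $T^D$, with
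\begin{equation}
D=1+L+\sum_{\rm hole}(d-1)+\sum_{\rm spin}(d-2),
\label{count}
\end{equation}
where $d$ is the number of derivatives at a vertex. Through order $T^3$ we thus need one and two loops built from (\ref{L}), and one loop containing a single hole vertex with two derivatives.

\section{Hole Green's function with fixed spin $G_c$}

\subsection{Finite temperature correction for $G_c$}

Take a hole with spin $\uparrow$. The other spin gives the same result, with $w\leftrightarrow\bar w$. From (\ref{B}) the vertices are
\begin{center}
\begin{tabular}{ll}
$\uparrow\to\downarrow$, emission of $q$ by $w$: & $-\ell$\\
$\downarrow\to\uparrow$, emission of $q'$ by $\bar w$: & $\ell'$\\
$\uparrow\to\uparrow$, emission of both: & $\ell-\ell'$\\
$\downarrow\to\downarrow$, scattering of the first spin-wave from $q$ to $q'$:\quad & $-(\ell+\ell')$
\end{tabular}
\end{center}
The reverse processes have the same amplitudes. With ${\rm Im}\,\epsilon>0$, put $x=\epsilon-\nu$, $x'=\epsilon-\nu'$ and $y=\epsilon-\nu-\nu'$. The one-loop self-energy is
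\begin{equation}
\Sigma^{(1)}(\epsilon)=\int d\mu\,\frac{\ell^2}{x}
=\epsilon\int d\mu\,\frac{p^2\nu}{\epsilon-\nu},
\label{S1}
\end{equation}
where we used $\nu/x=\epsilon/x-1$ and (\ref{zero}). It vanishes at $\epsilon=0$. There is no shift and no width of order $T^2$.

At two loops there are three contributions.

(a) Two spin-waves are present at once. They are emitted together or one after the other, with total amplitude $\ell-\ell'-\ell\ell'/x$, and reabsorbed in the same two ways. The crossed diagram vanishes because $\langle ww\rangle=0$.

(b) One spin-wave is emitted, scattered by the hole, and reabsorbed.

(c) The one-loop diagram acquires tadpoles. The quartic spin-wave term multiplies the propagator by $1+2D_0$. The denominator in (\ref{B}) multiplies each of the two vertices by $1-2D_0$. The other contractions vanish by (\ref{zero}) or because $\omega^2={\bf q}^2$. The total is $-2D_0\Sigma^{(1)}$.

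Adding these, we find
\begin{equation}
\Sigma^{(2)}=\iint d\mu\,d\mu'\left\{
\frac1y\Big(\ell-\ell'-\frac{\ell\ell'}{x}\Big)^2
-\frac{\ell\ell'(\ell+\ell')}{xx'}
-\frac{\ell^2}{x}-\frac{\ell'^2}{x'}\right\}.
\label{S2raw}
\end{equation}
The identity $\nu'/(xy)=1/y-1/x$ turns the first term into
\begin{equation}
\frac{[\ell(1-p')-\ell']^2}{y}
+\frac{2p'\ell(\ell-\ell')-p'^2\ell^2}{x}
-\frac{p'^2\nu'\ell^2}{x^2}.
\end{equation}
The last piece drops out by (\ref{zero}). By the symmetry $q\leftrightarrow q'$, the second term of (\ref{S2raw}) may be replaced by $-2\ell\ell'^2/(xx')$. With $a=p(1-p')$ and $b=p'$, the integrand is now
\begin{equation}
\frac{(a\nu-b\nu')^2}{y}-\frac{a^2\nu^2}{x}-\frac{b^2\nu'^2}{x'}
-\frac{2\ell}{x}\Big(p'^2\nu'+\frac{\ell'^2}{x'}\Big).
\end{equation}
The last bracket integrates to $\Sigma^{(1)}$. The first three terms equal
\begin{equation}
\frac{\nu\nu'}{y}\Big(\frac{a^2\nu}{x}+\frac{b^2\nu'}{x'}-2ab\Big)
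=\frac{\nu\nu'}{y}\Big(\frac{\epsilon a^2}{x}+\frac{\epsilon b^2}{x'}-(a+b)^2\Big).
\end{equation}
Here $a+b=1-rr'$. Exchanging $q$ and $q'$ in the $b^2$ term, we arrive at
\begin{align}
\Sigma^{(2)}(\epsilon)={}&-\iint d\mu\,d\mu'\,\frac{(1-rr')^2\nu\nu'}{\epsilon-\nu-\nu'}\nonumber\\
&+\epsilon\iint d\mu\,d\mu'\,\frac{p^2(1+r'^2)\,\nu\nu'}{(\epsilon-\nu)(\epsilon-\nu-\nu')}
-2\Sigma^{(1)}(\epsilon)\int d\mu\,\frac{p\nu}{\epsilon-\nu}.
\label{S2}
\end{align}

There remain the one-loop diagrams with a two-derivative vertex. They contain the band curvature, the momentum dependence of the coupling, and contact terms such as $\chi^\dagger\chi\,\partial_\mu{\bf n}\cdot\partial_{\mu'}{\bf n}$. At $\epsilon=0$ their sum has, by homogeneity, the form $\int d\mu\,\omega^2f({\bf e})$. The function $f$ is real and bounded, because $\kappa>0$ forbids real one-spin-wave processes. These diagrams add a shift $\zeta(3)\langle f\rangle T^3/2\pi\rho_s$, with no logarithm and no width.

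\subsection{Infrared behavior and symmetry checks}

In (\ref{S1}) and (\ref{S2}) every measure $d\mu$ comes with a factor $\nu$. The density $\nu N(\omega)$ is bounded at small $\omega$, where it has only a jump of size $2\kappa T$. We can therefore set $\delta=0$: \emph{the correlation length cancels from $G_c$.}

The same observation controls the dependence on $\epsilon$. One such jump gives a Cauchy integral of order $T\ln(T/|\epsilon|)$. The last two terms of (\ref{S2}) are thus of order $\epsilon(T/\rho_s)^2$ times at most two logarithms. The spectral density of the first term is a convolution of two functions with jumps, so it is Lipschitz continuous, with a constant of order $(T/\rho_s)^2$. For $|\epsilon|\lesssim T$ this gives
\begin{equation}
\Sigma^{(2)}(\epsilon)-\Sigma^{(2)}(i0)
=O\!\left(|\epsilon|\,\frac{T^2}{\rho_s^2}\ln^2\frac{J}{|\epsilon|}\right),
\qquad
\Sigma^{(2)}(i0)=\iint d\mu\,d\mu'\,\frac{(1-rr')^2\nu\nu'}{\nu+\nu'-i0}.
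\label{onshell}
\end{equation}

Let us test (\ref{S2}). The peaks at ${\bf k}$ and ${\bf k+Q}$ belong to the same quasiparticle and must have the same position and width. By (\ref{kQ}) this requires invariance under $r\to-r$, that is, $p\to2-p$. The vertices do not have this invariance, but $\Sigma^{(2)}(i0)$ does.

A second test covers the terms that vanish at $\epsilon=0$. For $\lambda=2u$ the field $(\bm\sigma\cdot{\bf n})\chi$ is free, so $iG_c(\tau)/Z=\langle{\bf n}({\bf v}\tau,\tau)\cdot{\bf n}(0)\rangle$. We use
\[
{\bf n}\cdot{\bf n}'=1-\frac{2|w-w'|^2}{(1+|w|^2)(1+|w'|^2)} .
\]
Wick's theorem gives $1-4\phi+4\phi^2$ for the average, with $\phi=\int d\mu\,(1-e^{-i\nu\tau})$. After Fourier transformation,
\begin{equation}
\frac{G_c}{Z}=\frac1\epsilon\left[1+4\int d\mu\,\frac{\nu}{x}
+8\iint d\mu\,d\mu'\,\frac{\nu\nu'}{xy}\right].
\end{equation}
Setting $p=2$ and $r=-1$ in (\ref{S1}) and (\ref{S2}), and expanding $1/(\epsilon-\Sigma)$, we obtain exactly this expression.

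We have not calculated three and more loops, and we estimate them by (\ref{count}). The logarithms of $\delta$ cancel for a reason that holds at any order: a spin-wave with $q\to0$ is a global rotation, which leaves $G_c$ unchanged. For invariant correlators of the classical two-dimensional sigma model this is the Elitzur--David theorem~\cite{ED}. The damping of the spin-waves also enters only at higher order, since for $q\xi\gg1$ it is small compared with their frequency~\cite{TH}. The omitted terms are thus smaller by $T/J$ times powers of logarithms.

\subsection{Results for the width and the shift}

The width is $\Gamma_{\bf k}=-2\,{\rm Im}\,\Sigma^{(2)}(i0)$. The delta function in (\ref{onshell}) requires one absorbed and one emitted spin-wave, so
\begin{equation}
\Gamma_{\bf k}=\frac{1}{16\pi\rho_s^2}\Big\langle\frac{(1-rr')^2}{\kappa\kappa'}
\int_0^\infty d\nu\,\nu^2\,n_B(\nu/\kappa)\,[1+n_B(\nu/\kappa')]\Big\rangle .
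\end{equation}
Expansion of the Bose functions in exponentials gives
\begin{equation}
\Gamma_{\bf k}=\frac{T^3}{8\pi\rho_s^2}\sum_{m\ge1}\sum_{m'\ge0}
\Big\langle\frac{(1-rr')^2\kappa^2\kappa'^2}{(m\kappa'+m'\kappa)^3}\Big\rangle .
\label{Gamma}
\end{equation}

In the real part of (\ref{onshell}), the term without Bose functions is already included in $E_{\bf k}$. The term with two Bose functions is odd under $(\omega,\omega')\to(-\omega,-\omega')$ and vanishes. The two mixed terms are equal. In each we add both signs of the thermal frequency and integrate over the vacuum frequency up to $\Lambda\sim J$:
\begin{equation}
{\rm P}\!\int_0^\Lambda d\nu'\Big(\frac{\nu\nu'}{\nu'+\nu}-\frac{\nu\nu'}{\nu'-\nu}\Big)
\simeq-2\nu^2\ln\frac\Lambda\nu .
\end{equation}
Since $\int_0^\infty\nu^2n_B(\nu/\kappa)\,d\nu=2\zeta(3)\kappa^3T^3$, the shift is
\begin{equation}
\delta E_{\bf k}=-\frac{\zeta(3)}{8\pi^2}\,\frac{T^3}{\rho_s^2}\,F_{\bf k}\ln\frac JT+O(T^3),
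\qquad
F_{\bf k}=\Big\langle(1-rr')^2\frac{\kappa^2}{\kappa'}\Big\rangle .
\label{shift}
\end{equation}
The $O(T^3)$ term depends on the two-derivative couplings and is not universal. Both $\Gamma_{\bf k}$ and $F_{\bf k}$ are strictly positive unless $(g_0,{\bf g})=\pm u$. In that case the hole decouples at leading order. We exclude this accident, which cannot occur on the zone boundary. The peak then always moves to lower energy.

The average in (\ref{shift}) is elementary. With $s=1-v^2$ we have $\langle1/\kappa\rangle=s^{-1/2}$. Differentiating $\langle(u_0-{\bf v}\cdot{\bf e})^{-1}\rangle=(u_0^2-v^2)^{-1/2}$ once and twice along $(g_0,{\bf g})$ gives $\langle r/\kappa\rangle$ and $\langle r^2/\kappa\rangle$. The result is
\begin{equation}
F_{\bf k}=\frac{1+v^2/2}{s^{1/2}}
-\frac{(2g_0+{\bf v}\cdot{\bf g})(g_0-{\bf v}\cdot{\bf g})}{s^{3/2}}
+\Big(g_0^2+\frac{g^2}{2}\Big)\frac{3(g_0-{\bf v}\cdot{\bf g})^2-s(g_0^2-g^2)}{2s^{5/2}} .
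\end{equation}
The asymptotic shift therefore depends on momentum, unlike the shift found in Ref.~\cite{BS} at $T=0.2J$--$0.4J$.

At a stationary point of the band $\kappa=1$, and $\sum_{m,m'}(m+m')^{-3}=\zeta(2)$. Hence
\begin{equation}
\Gamma_{\bf k}=\Gamma_0F_{\bf k},\qquad \Gamma_0=\frac{\pi T^3}{48\rho_s^2},\qquad
\frac{\delta E_{\bf k}}{\Gamma_{\bf k}}=-\frac{6\zeta(3)}{\pi^3}\ln\frac JT+O(1).
\label{stat}
\end{equation}
The symmetry relations of Sec.~II give $F=1+g^4/4$ at $(\pi/2,\pi/2)$, which is Eq.~(\ref{main}), and $F=1$ at $(\pi,0)$. With $\rho_s=0.1808J$~\cite{JW},
\begin{equation}
\Gamma_{(\pi,0)}=2.00\,\frac{T^3}{J^2},\qquad
\delta E_{(\pi,0)}=-0.466\,\frac{T^3}{J^2}\ln\frac JT+O(T^3)
\label{pi0}
\end{equation}
for all $t,t',t''$ for which (ii) holds at this point. We expect it to hold for $t'=t''=0$, where $(\pi,0)$ lies just above the band minimum. It may fail for copper oxide parameters, where this point lies high in the band.

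The width $\Gamma_0$ is a lower bound on the whole magnetic zone boundary. To see this, note that there the reflection of ${\bf e}$ which reverses ${\bf g}\cdot{\bf e}$ preserves $\kappa$. So $(1-rr')^2$ may be replaced in (\ref{Gamma}) by $1+r^2r'^2\ge1$. The terms with $m'=0$ then give at least $\zeta(3)\langle\kappa^2\rangle\langle1/\kappa\rangle\ge\zeta(3)(1+v^2)$. For $m'\ge1$, H\"older's inequality and $\sqrt\kappa\ge1+(\kappa-1)/2-(\kappa-1)^2/2$ give
\[
\Big\langle\frac{\kappa^2\kappa'^2}{(m\kappa'+m'\kappa)^3}\Big\rangle
\ge\frac{\langle\sqrt\kappa\rangle^8}{(m+m')^3}\ge\frac{1-2v^2}{(m+m')^3}.
\]
The double sum is thus at least $\zeta(2)+[3\zeta(3)-2\zeta(2)]v^2\ge\zeta(2)$, and
\begin{equation}
\Gamma_{\bf k}\ge\frac{\pi T^3}{48\rho_s^2}\qquad\hbox{for }|k_x|+|k_y|=\pi .
\label{bound}
\end{equation}

Equation (\ref{stat}) can be checked against an independent lattice calculation. A hole with ${\bf v}={\bf g}=0$ and $g_0=0$ is equivalent to a static vacancy, a correspondence used near the magnetic critical point in Ref.~\cite{STV}. In linear spin-wave theory, vacancies of concentration $n_v$ shift the spin-wave frequency by $(2n_v/\pi)\,\omega\ln q$ and give it a damping $n_v\omega$~\cite{CCC}. We restore $c$, set the lattice spacing to one, and sum over the two spin-wave branches. Per vacancy this gives
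\begin{align}
\delta E&=2\int\frac{\omega\,d\omega}{2\pi c^2}\,n_B\,\frac{2\omega}{\pi}\ln q
\simeq-\frac{4\zeta(3)T^3}{\pi^2c^2}\ln\frac JT,\nonumber\\
\Gamma&=2\int\frac{\omega\,d\omega}{2\pi c^2}\,n_B(1+n_B)\,2\omega=\frac{2\pi T^3}{3c^2}.
\end{align}
With the linear spin-wave values $c^2=2J^2$ and $\rho_s=J/4$, both agree with (\ref{stat}) for $F=1$.

We can now say what the SCBA omits. In the scattering amplitude $1-rr'$, the term $rr'$ comes from two Shraiman--Siggia vertices in (\ref{Lpsi}), and the term $1$ comes from the Berry phase. The Hamiltonian of Refs.~\cite{BS,KM} has only a one-spin-wave vertex, which carries one derivative. Every two-spin-wave contact term that it generates has two derivatives, so it cannot produce the Berry term. For that Hamiltonian $(1-rr')^2$ is replaced by $r^2r'^2$. It loses the first term in Eq.~(\ref{main}), and it gives zero for both coefficients in Eq.~(\ref{pi0}).

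\subsection{Results for the line shape}

Near the peak $\delta E-i\Gamma/2$ is not small compared with $\epsilon$, so we move it into the unperturbed hole propagator. All hole lines then depend on $z=\tilde\epsilon+i\Gamma/2$, where $\tilde\epsilon=\epsilon-\delta E$. Since $|z|\ge\Gamma/2$, every logarithm is at most of order $\ln(J/T)$. The longest relevant distance is $c/\Gamma\propto T^{-3}$, which is much smaller than $\xi$.

For $|z|\lesssim T$, Eq.~(\ref{onshell}) gives
\begin{equation}
\frac{Z}{G_c}=z-\Sigma^{(1)}(z)+O\!\left(|z|\frac{T^2}{\rho_s^2}\ln^2\frac JT\right).
\label{Gz}
\end{equation}
The energy dependence of the two-derivative diagrams is within this error. The vacuum part of $\Sigma^{(1)}$ is $z^2\langle p^2/\kappa\rangle\ln(-z/\Lambda)/8\pi\rho_s$. Its thermal part is
\begin{equation}
\frac{z}{4\pi\rho_s}\Big\langle p^2\int_0^\infty d\omega\,
\frac{n_B(\omega)\,\nu^2}{z^2-\nu^2}\Big\rangle
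=-\eta z\Big[\ln\frac{T}{|z|}+O(1)\Big],
\qquad \eta=\frac{T\langle(1-r)^2\rangle}{4\pi\rho_s}.
\label{eta}
\end{equation}
Thus $|\Sigma^{(1)}|\ll|z|$, and to leading order $\Sigma^{(1)}$ matters only through its imaginary part. Its derivative is of order $\eta\ln(J/|z|)$, so replacing $z$ by $\tilde\epsilon+i0$ changes it by much less than $\Gamma$. On the real axis Eq.~(\ref{S1}) gives ${\rm Im}\,\Sigma^{(1)}=-\pi\tilde\epsilon^2P(\tilde\epsilon)$, with $P$ defined below. This is of order $\eta|\tilde\epsilon|$ and, together with $\Gamma$, dominates the error in (\ref{Gz}). We obtain
\begin{equation}
A(\epsilon,{\bf k})=\frac Z\pi\,
\frac{\Gamma/2+\pi\tilde\epsilon^2P(\tilde\epsilon)}{\tilde\epsilon^2+\Gamma^2/4},
\qquad
P(\tilde\epsilon)=\frac{1}{8\pi\rho_s}
\Big\langle\frac{(1-r)^2}{\kappa}\,N(\tilde\epsilon/\kappa)\Big\rangle .
\label{shape}
\end{equation}
The relative error vanishes as $T\to0$, uniformly for $|\tilde\epsilon|$ up to any fixed multiple of $T$. At the band minimum $P=(1+g^2/2)N(\tilde\epsilon)/8\pi\rho_s$.

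For $|\tilde\epsilon|\ll T^2/\rho_s$ the line is a Lorentzian of full width $\Gamma$. For $T^2/\rho_s\ll|\tilde\epsilon|\ll T$ it has symmetric wings $A=Z\eta/2|\tilde\epsilon|$. At $|\tilde\epsilon|\sim T$ it becomes asymmetric. Wings proportional to the Bose function are already present in Refs.~\cite{BS,BD}. Equation (\ref{shape}) fixes their strength and shows where they end.

Finally we find the weight within $|\tilde\epsilon|<W$, for $T^2/\rho_s\lesssim W\lesssim T$. The vacuum part of $\Sigma^{(1)}$ contributes $O(ZW/\rho_s)$. For the rest we deform the integral of $G_c$ to the upper semicircle of radius $W$ and use (\ref{eta}). This gives
\begin{equation}
\int_{-W}^{W}A\,d\tilde\epsilon=Z\Big[1-\eta\ln\frac TW+O(\eta)\Big].
\end{equation}
The Lorentzian core, $W\sim T^2/\rho_s$, therefore loses a fraction $\eta\ln(\rho_s/T)$ of the zero temperature residue to the wings.

\section{Conclusions}

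We have determined the leading low temperature form of the single hole photoemission line at arbitrary $t/J$, at every momentum where a stable quasiparticle exists at $T=0$. The width is proportional to $T^3$, the shift to $-T^3\ln(J/T)$, and the weight lost from the core to $T\ln(J/T)$. The coefficients are given by zero temperature parameters, and the correlation length does not enter. On the magnetic zone boundary the Berry phase of the hole imposes the minimum width (\ref{bound}), which a linear hole--spin-wave coupling cannot reproduce. Only symmetries and assumptions (i) and (ii) were used, so the results apply equally to the half filled Hubbard model.

For the copper oxides the SCBA estimate of the coupling~\cite{MS} corresponds to $g\approx2\sqrt2\,J$ in our normalization. With $c=1.66J$~\cite{JW} this gives $1+g^4/4c^4\approx3$. At $T=J/4$ Eq.~(\ref{main}) yields $\Gamma\approx0.1J$, or about $12$ meV for $J=125$ meV. Here $\eta\approx0.3$, so this is only an estimate. It is more than an order of magnitude below the measured width~\cite{Wells}, which supports the conclusion of Ref.~\cite{BS} that thermal spin-waves do not explain that width. Cold atom realizations of the Hubbard model have no phonons and are the natural place to test Eq.~(\ref{pi0}).

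\end{document}
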